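\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\stat}[2]{\begin{equation}\label{#1}\parbox{0.84\textwidth}{\itshape #2}\end{equation}}
\newcommand{\result}[2]{\begin{equation}\tag{#1}\label{res#1}\parbox{0.84\textwidth}{\itshape #2}\end{equation}}

\begin{document}

\title[Weight spaces and the Casimir algebra]{Nonzero weight spaces as irreducible modules of the Casimir algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir operators of the root subalgebras of a simple Lie algebra of type $A$, $D$ or $E$ are shown to act irreducibly on every nonzero interior weight space of every finite-dimensional simple module. This settles, for these weights, the question of Knutson and Procesi, whose answer at weight zero is negative. The proof rests on the Racah algebra generated by two non-commuting Casimir operators. Their tridiagonal action is further used to show that, as soon as one of them has three eigenvalues, the monodromy of the Casimir connection is Zariski dense modulo scalars for every non-rational value of the parameter.
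\end{abstract}

\maketitle

\section*{Introduction}
The Casimir algebra of a complex simple Lie algebra $\g$ was introduced by Millson and Toledano Laredo \cite{MTL}; its generators are the Casimir operators $\kappa_\alpha$ of the $\Sl(2)$ subalgebras attached to the roots. These operators preserve the weight spaces of a $\g$-module. They are the residues of a flat connection, the Casimir connection \cite{FMTV,MTL}, whose monodromy gives the quantum Weyl group representations of braid groups \cite{TL02,TL08}. Our subject is the irreducibility problem for this algebra.

Knutson and Procesi asked whether the $\kappa_\alpha$ act irreducibly on the weight spaces of simple modules. It was found in \cite{MTL} that they always do for $\Sl(3)$, and that counterexamples exist for every $\g$ other than $\Sl(2)$ and $\Sl(3)$. The counterexamples come from zero weight spaces of self-dual modules, which are split by the Chevalley involution; they also disprove a conjecture of Kwon and Lusztig \cite{Kwon}. On the positive side, \cite{MTL} treats particular families of modules and records a theorem of Etingof: for fixed $\beta$, the space of weight $\lambda-\beta$ of a Verma module is irreducible when the highest weight $\lambda$ is generic. Further cases in type $A$ correspond, by Howe duality, to the known generation of the centralizers of $\Sl(2)$ and of the vector representation of $\Gl(d)$ by two-body Casimir operators \cite{LZ}. To our knowledge, the question has remained open for a general nonzero weight of a finite-dimensional module.

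A finer problem is to find the Zariski closure of the monodromy group. It has been solved for the Jones and Hecke algebra representations, in which the generators have two eigenvalues \cite{FLW,Kuperberg,Marin}. Density theorems of the same kind have recently been obtained for mapping class groups at prime roots of unity \cite{DGS}.

In their solution of the Racah problem for $sl_{-1}(2)$, Genest, Vinet and Zhedanov \cite{GVZ} worked with the algebra closed by two intermediary Casimir operators, and drew from its relations that each operator is tridiagonal in the eigenbasis of the other. In this paper, that idea is applied to all pairs of operators $\kappa_\alpha$, $\kappa_\beta$ at once, for $\g$ of type $A$, $D$ or $E$. It is shown that the Casimir algebra is irreducible on every nonzero weight space interior to the weight polytope; the boundary weights reduce to interior weights of smaller algebras. At every weight, zero included, irreducibility holds once the cubic Casimir operators of the $\Sl(3)$ subalgebras are adjoined. Finally, on an irreducible constituent of an interior weight space where some $\kappa_\alpha$ has three eigenvalues, the closure of the monodromy group contains the special linear group whenever the parameter is not rational. The mechanism is the following. The relation between two Casimir operators is that of the Racah algebra \cite{GZ}, and it contains a cubic term whose coefficient is a component of the weight. When this coefficient is nonzero, an operator commuting with the $\kappa_\alpha$ can be carried to a higher weight space without losing this property.

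The material is arranged in six sections. Section 1 collects what is needed about the Casimir algebra, the Racah relation and the Casimir connection. Section 2 deals with the subalgebras of ranks two and three. In section 3, commuting operators are transported along roots, which gives the result on cubic Casimir operators. Irreducibility at nonzero weights is proved in section 4 and density in section 5. Section 6 specializes these results to the recoupling of symmetric powers. We close with a discussion of the zero weight spaces and of the cases that are not covered.

\section{The Casimir algebra, the Racah relation and the Casimir connection}

\subsection{Casimir algebra essentials}
Throughout, $\g$ is simple of type $A$, $D$ or $E$ and all modules are finite-dimensional. Let $\h$ be a Cartan subalgebra, $\Phi$ the set of roots, $\alpha_i$ the simple roots and $W$ the Weyl group, with $(\alpha,\alpha)=2$. For roots $\beta\neq\pm\alpha$ one has $(\alpha,\beta)\in\{0,\pm1\}$, and $\alpha+\beta$ is a root only when $(\alpha,\beta)=-1$, in which case it equals $s_\alpha\beta$. The root vectors $e_\alpha$ and $f_\alpha=e_{-\alpha}$ are chosen so that $[e_\alpha,f_\alpha]$ acts as $(\mu,\alpha)$ on the weight space $M[\mu]$ of a module $M$, and so that $e_\alpha^*=f_\alpha$ for a Hermitian product on $M$. We put
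\begin{equation}
\kappa_\alpha=e_\alpha f_\alpha+f_\alpha e_\alpha,\qquad\text{so that}\quad \kappa_\alpha=2f_\alpha e_\alpha+(\mu,\alpha)\quad\text{on }M[\mu].
\end{equation}
When $(\mu,\alpha)\geqslant0$, the vectors of $M[\mu]$ of spin $k+(\mu,\alpha)/2$ for the subalgebra $\Sl(2)_\alpha$ are the eigenvectors of $f_\alpha e_\alpha$ with eigenvalue
\begin{equation}
\label{spectrum}
\theta_k=k\,\bigl(k+1+(\mu,\alpha)\bigr),\qquad k=0,1,2,\ldots
\end{equation}
The \emph{Casimir algebra} is the unital algebra generated by the $\kappa_\alpha$. An operator on $M[\mu]$ that commutes with all the $\kappa_\alpha$ will be called a \emph{symmetry}. Since the $\kappa_\alpha$ are Hermitian, $M[\mu]$ is completely reducible, and it is irreducible exactly when its symmetries are scalars.

The operator $n_\alpha=\exp(e_\alpha)\exp(-f_\alpha)\exp(e_\alpha)$ maps $M[\mu]$ onto $M[s_\alpha\mu]$ and conjugates $\kappa_\beta$ into $\kappa_{s_\alpha\beta}$. It thus suffices to study dominant weights. Moreover, $n_\alpha$ acts as $(-1)^k$ on a vector of spin $k$ and weight zero, whence
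\stat{weyl}{if $(\mu,\alpha)=0$, then $n_\alpha$ acts on $M[\mu]$ as a polynomial in $\kappa_\alpha$.}

Let $V$ be the simple module of highest weight $\lambda$ and let $\mu$ be a dominant weight of $V$. We write $\beta\leqslant\gamma$ when $\gamma-\beta$ is a sum of simple roots, and we denote by $I$ the set of nodes $i$ such that $\alpha_i\leqslant\lambda-\mu$. The weight $\mu$ and its $W$-conjugates are called \emph{interior} if $I$ contains all the nodes; this means that they lie in the interior of the convex hull of the weights. In general, the spaces $V[\nu]$ for which $\lambda-\nu$ is supported on $I$ make up a simple module of the Levi subalgebra of $I$. This module is the tensor product of simple modules $V_C$, one for each connected component $C$ of $I$, so that
\begin{equation}
\label{factor}
V[\mu]=\bigotimes_C V_C[\mu|_C],\qquad \mu|_C\ \text{interior for}\ V_C.
\end{equation}
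The Casimir operators of the roots supported on $C$ act on the corresponding factor, and all the others are scalars.

We shall also use the following fact, for $\mu$ dominant:
\stat{weights}{a positive root $\beta$ satisfies $\beta\leqslant\lambda-\mu$ if and only if $\mu+\beta$ is a weight of $V$.}
The condition is clearly necessary. Suppose that it holds and that $(\mu+\beta,\alpha_k)<0$ for some $k$. Then $(\mu,\alpha_k)=0$ and $(\beta,\alpha_k)=-1$, so that $\beta+\alpha_k$ is a root and $s_k(\mu+\beta)=\mu+\beta+\alpha_k$. Since $(\lambda-\mu-\beta,\alpha_k)>0$, the root $\alpha_k$ occurs in $\lambda-\mu-\beta$, and $\beta+\alpha_k\leqslant\lambda-\mu$. Repeating this step, one reaches a dominant conjugate of $\mu+\beta$ which is $\leqslant\lambda$, and which is therefore a weight.

\subsection{Subsystems and the Racah relation}
A \emph{subsystem} $\Psi$ is the intersection of $\Phi$ with a subspace. We denote by $W_\Psi$ its Weyl group, by $\g_\Psi$ the subalgebra spanned by $\h$ and the $e_\gamma$ with $\gamma\in\Psi$, and by $U_\Psi$ the commutant of $\h$ in the enveloping algebra $U(\g_\Psi)$. A subsystem of rank two has type $A_1\times A_1$ or $A_2$; those of type $A_2$ will be called \emph{triangles}. Since $\beta+\gamma=s_\gamma\beta$ whenever $\beta+\gamma$ is a root,
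\stat{orbit}{for $\alpha\notin\Psi$, the $e_\beta$ with $\beta\in W_\Psi\alpha$ span a module under the adjoint action of $\g_\Psi$.}
For a triangle $L$, this module is trivial under $\Sl(3)$ if $\alpha\perp L$. Otherwise it is the vector representation or its dual, and $L$ and $\alpha$ span a subsystem of type $A_3$. We also record that
\stat{extend}{an operator $P$ on $M[\mu]$ which commutes with $U_\Psi$ extends to an endomorphism of the $\g_\Psi$-module generated by $M[\mu]$.}
The extension is $uv\mapsto uPv$. It is well defined: if $\sum u_iv_i=0$ with elements $u_i$ of one and the same weight, then $u_j^*u_i\in U_\Psi$, so that $u_j^*\sum_iu_iPv_i=0$ for all $j$ and $\sum u_iPv_i$ has norm zero.

When $\Psi$ has type $A_{r-1}$, we rescale its root vectors into matrix units $E_{ij}$, $i\neq j$, of weights $\epsilon_i-\epsilon_j$. A product $E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ki_1}$ with distinct indices is called a \emph{$k$-cycle}. Up to the order of its factors, a monomial of weight zero in the $E_{ij}$ is a product of cycles, and changing the order produces terms of lower degree. Hence $U_\Psi$ is generated by $\h$ and the cycles, and its elements of degree at most $k$ are polynomials in $\h$ and the cycles of length at most $k$. On a weight space, the $2$-cycles are affine functions of the $\kappa_\alpha$.

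Let $T_{ab}$, with $a,b\in\{1,2\}$, be either $E_{a3}E_{3b}$ or $E_{a3}E_{34}E_{4b}$. In both cases one has
\begin{equation}
\label{tensor}
[E_{12},T_{22}]=T_{12}=-[E_{12},T_{11}],\quad [E_{12},T_{21}]=T_{11}-T_{22},\quad [E_{12},T_{12}]=0,
\end{equation}
together with the relations obtained by exchanging $1$ and $2$. Set
$$
K=E_{12}E_{21},\qquad D=T_{11}-T_{22},\qquad X=E_{12}T_{21},\qquad Y=T_{12}E_{21},
$$
and let $m=(\mu,\epsilon_1-\epsilon_2)$. On $M[\mu]$, the relations \eqref{tensor} give
\begin{align*}
[K,X]&=(2-m)X+E_{12}DE_{21}=(2-m)X-2Y+DK,\\
[K,Y]&=(m-2)Y-E_{12}DE_{21}=(m-2)Y+2X-KD,
\end{align*}
and consequently
\begin{equation}
\label{racah}
[K,T_{22}]=Y-X,\qquad [K,[K,T_{22}]]=m\,(X+Y)-\{K,D\}.
\end{equation}
For $T_{ab}=E_{a3}E_{3b}$, the second equation is one of the defining relations of the Racah algebra \cite{GZ}. It plays here the part that the Askey-Wilson relations play in \cite{GVZ}.

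\subsection{The Casimir connection and its monodromy}
For $h\in\CC$, the connection
\begin{equation}
\nabla=d-h\sum_{\alpha>0}\frac{d\alpha}{\alpha}\,\kappa_\alpha
\end{equation}
on the complement $\h_{\mathrm{reg}}$ of the root hyperplanes is flat \cite{FMTV,MTL}. Each submodule $F\subset V[\mu]$ of the Casimir algebra thus carries a monodromy representation of the pure braid group $\pi_1(\h_{\mathrm{reg}},x_0)$. We need the following form of the usual passage from residues to monodromy:
\stat{mono}{if $h\notin\mathbb{Q}$, a subspace of $F$ or of $\End F$ which is invariant under the monodromy is invariant under all the $\kappa_\alpha$.}
To see it, restrict $\nabla$ to a generic affine line through $x_0$. One obtains a Fuchsian system on $\mathbb{P}^1$ with residues $-h\kappa_\alpha$ at distinct points and $h\sum\kappa_\alpha$ at infinity. The sum $\sum\kappa_\alpha$ is a scalar on $V[\mu]$, so the eigenvalues of all the residues lie in $h\mathbb{Z}$, on $F$ as well as on $\End F$. An invariant subspace defines a flat subbundle away from the poles. The singularities being regular, it extends to a subbundle $\mathcal{S}$ of the trivial bundle on $\mathbb{P}^1$, whose fibres at the poles are preserved by the residues. The degree of $\mathcal{S}$ is minus the sum of the traces of its residues. It lies in $\mathbb{Z}\cap h\mathbb{Z}$ and so vanishes. A subbundle of degree zero of a trivial bundle is constant, and \eqref{mono} follows.

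\section{The problem in ranks two and three}
Let $L$ be a triangle. Its two $3$-cycles are, up to the order of the factors, the operators $X$ and $Y$ of \eqref{racah} with $T_{ab}=E_{a3}E_{3b}$. The operators $K$, $T_{11}$ and $T_{22}$ are then $2$-cycles. If $\mu$ is not orthogonal to $L$, the indices can be chosen so that $m\neq0$, and \eqref{racah} can be solved for $X$ and $Y$. Therefore
\stat{rank2}{if $\mu\not\perp L$, every symmetry of $M[\mu]$ commutes with $U_L$.}

When $\mu\perp L$, only $Y-X$ is obtained in this way. Let $\zeta_L=\sum E_{ij}E_{jk}E_{ki}$ be the cubic Casimir operator of the subalgebra $\Sl(3)$ of $L$, the $E_{ii}$ being taken traceless. It equals $3(X+Y)$ plus a polynomial in $\h$ and the $2$-cycles. Hence, for every $\mu$, the action of $U_L$ on $M[\mu]$ is generated by $\zeta_L$ and the three Casimir operators of $L$. Now $\zeta_L$ is a scalar on a simple $\g_L$-module, and $U_L$ is irreducible on its weight spaces. We thus recover the result of \cite{MTL}:
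\stat{sl3}{the Casimir operators of $L$ act irreducibly on each weight space of a simple $\g_L$-module.}

A symmetry will be called \emph{strong} if it commutes with all the $\zeta_L$ or, equivalently, with all the $U_L$. Consider a subsystem $\Psi$ of type $A_3$ that is not orthogonal to $\mu$. Each of its $4$-cycles contains a factor $E_{ij}$ with $(\mu,\epsilon_i-\epsilon_j)\neq0$. After relabeling and reordering, this cycle is the operator $X$ of \eqref{racah} with $T_{ab}=E_{a3}E_{34}E_{4b}$ and $m\neq0$. Since $T_{11}$ and $T_{22}$ are now $3$-cycles, $X$ is a polynomial in shorter cycles on $M[\mu]$. It follows that
\stat{rank3}{if $\Psi$ has type $A_3$ and $\mu\not\perp\Psi$, every strong symmetry of $M[\mu]$ commutes with $U_\Psi$.}

\section{Transport of symmetries and the cubic Casimir operators}
Let $P$ be a symmetry of $M[\mu]$ and let $\alpha$ be a root with $(\mu,\alpha)\geqslant0$. The map $f_\alpha:M[\mu+\alpha]\to M[\mu]$ is injective and its adjoint $e_\alpha$ is surjective. We define the \emph{transport} of $P$ along $\alpha$ as the operator $P^\alpha=(e_\alpha f_\alpha)^{-1}e_\alpha Pf_\alpha$ on $M[\mu+\alpha]$. Because $P$ commutes with $f_\alpha e_\alpha$, one has $P^\alpha e_\alpha=e_\alpha P$. Then $f_\alpha P^\alpha e_\alpha=Pf_\alpha e_\alpha$, and the surjectivity of $e_\alpha$ gives the second of the relations
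\begin{equation}
\label{transport}
P^\alpha e_\alpha=e_\alpha P,\qquad f_\alpha P^\alpha=Pf_\alpha .
\end{equation}
For an element $u\in U(\g)$ of weight zero, these imply $f_\alpha[P^\alpha,u]e_\alpha=[P,f_\alpha ue_\alpha]$. Hence $P^\alpha$ commutes with $u$ as soon as $P$ commutes with $f_\alpha ue_\alpha$.

The first consequence is that
\stat{T1}{$P^\alpha$ is a symmetry if $(\mu,\alpha)>0$, and also if $(\mu,\alpha)=0$ and $P$ is strong.}
Indeed, take $u=\kappa_\beta$. If $\beta=\pm\alpha$ or $\beta\perp\alpha$, then $f_\alpha ue_\alpha$ is a polynomial in $\kappa_\alpha$ and $\kappa_\beta$ on $M[\mu]$. Otherwise it belongs to $U_L$, where $L$ is the triangle spanned by $\alpha$ and $\beta$. The operator $P$ commutes with $U_L$, by \eqref{rank2} in the first case and by hypothesis in the second.

The second consequence is that
\stat{T2}{if $P$ is strong, so is $P^\alpha$.}
Let $L$ be a triangle. If $\mu+\alpha\not\perp L$, the symmetry $P^\alpha$ commutes with $\zeta_L$ by \eqref{rank2}. Suppose then that $\mu+\alpha\perp L$; this forces $\alpha\notin L$, as $(\mu+\alpha,\alpha)\geqslant2$. If $\alpha\perp L$, then $f_\alpha\zeta_Le_\alpha=\zeta_Lf_\alpha e_\alpha$, which commutes with $P$. If $\alpha\not\perp L$, then $\mu\not\perp L$, and $f_\alpha\zeta_Le_\alpha$ belongs to $U_\Psi$ for the subsystem $\Psi$ of type $A_3$ spanned by $L$ and $\alpha$. It commutes with $P$ by \eqref{rank3}.

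We can now establish the first main result.
\result{A}{Let $V$ and $V'$ be simple modules and let $\mu$ be any weight. A linear map $P:V[\mu]\to V'[\mu]$ which commutes with all the $\kappa_\alpha$ and all the $\zeta_L$ is zero if $V\not\cong V'$, and is a scalar if $V=V'$.}
The proof goes by descending induction on $(\mu,\mu)$, the statement being void for large $\mu$. The $n_\alpha$ permute the algebras $U_L$, so $\mu$ may be taken dominant. We view $P$ as a strong symmetry of $M[\mu]$, with $M=V\oplus V'$ in the first case and $M=V$ in the second. By \eqref{T2}, the induction hypothesis applies to the transports $P^{\alpha_i}$. Write $e_i$ and $f_i$ for $e_{\alpha_i}$ and $f_{\alpha_i}$.

If $V\not\cong V'$, all the $P^{\alpha_i}$ vanish, and \eqref{transport} gives $Pf_i=0$ and $e_iP=0$ for all $i$. The first equation forces $P=0$ unless $\mu$ is the highest weight of $V$, and the second does so unless $\mu$ is the highest weight of $V'$. These two exceptions cannot occur together.

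If $V=V'$, we may assume $\mu\neq\lambda$. By \eqref{weights}, the space $V[\mu+\alpha_i]$ is nonzero exactly for $i\in I$, and $P^{\alpha_i}$ is then a scalar $c_i$. As $V[\mu]=\sum_{i\in I}f_iV[\mu+\alpha_i]$, it remains to prove that the $c_i$ are equal. Let $i,j\in I$ be adjacent or lie in different components of $I$. Then $\mu+\alpha_i+\alpha_j$ is a weight, by \eqref{weights} in the first case and by the tensor product structure of subsection 1.1 in the second. On $V[\mu+\alpha_i]$, the relations \eqref{transport} yield
$$
c_i\,e_jf_i=e_jPf_i=c_j\,e_jf_i .
$$
Now $e_jf_i=f_ie_j$. The operator $e_j$ maps $V[\mu+\alpha_i]$ onto $V[\mu+\alpha_i+\alpha_j]$, because $(\mu+\alpha_i,\alpha_j)\geqslant-1$. The operator $f_i$ is injective on the latter space, because $(\mu+\alpha_i+\alpha_j,\alpha_i)\geqslant1$. Thus $e_jf_i\neq0$ and $c_i=c_j$. Such pairs connect all of $I$, which proves \eqref{resA}.

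By the double commutant theorem, \eqref{resA} means that the $\kappa_\alpha$ and the $\zeta_L$ generate the whole image of $U(\g)^{\h}$ in $\End M[\mu]$, for every $M$ and $\mu$.

\section{Nonzero weights and irreducibility}
In view of \eqref{rank2} and \eqref{resA}, only the triangles orthogonal to $\mu$ remain to be examined. Let $L$ be such a triangle, write $\zeta=\zeta_L$, and let $P$ be a symmetry of $M[\mu]$. The weight $\mu$ is not assumed dominant for the moment. We first show that commutation with $\zeta$ can be tested after transport:
\stat{test}{if $(\mu,\alpha)>0$ and $P^\alpha$ commutes with $U_L$, then $e_\alpha[P,\zeta]=0$.}
Let $O=W_L\alpha$, and let $\widetilde{P}$ be the extension of $P^\alpha$ provided by \eqref{extend}. On $M[\mu]$ we have $e_\alpha P=\widetilde{P}e_\alpha$. The $n_\gamma$ with $\gamma\in L$ commute with $\widetilde{P}$, and they commute with $P$ by \eqref{weyl}. Conjugating by their products, we find $e_\beta P=\widetilde{P}e_\beta$ for all $\beta\in O$. By \eqref{orbit}, one can write $e_\alpha\zeta=\sum_{\beta\in O}u_\beta e_\beta$ with $u_\beta\in U(\g_L)$. Hence
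$$
e_\alpha\zeta P=\sum_{\beta\in O}u_\beta\widetilde{P}e_\beta=\widetilde{P}e_\alpha\zeta=e_\alpha P\zeta,
$$
as claimed.

There is a situation in which no further hypothesis is required:
\stat{one}{if some root $\alpha\not\perp L$ satisfies $(\mu,\alpha)=1$, then every symmetry $P$ of $M[\mu]$ commutes with $\zeta$.}
Every $\beta$ in the orbit $O=W_L\alpha$ satisfies $(\mu,\beta)=1$ and $\mu+\beta\not\perp L$. By \eqref{T1} and \eqref{rank2}, $P^\beta$ commutes with $U_L$. By \eqref{test}, the image of $[P,\zeta]$ is then contained in
$$
N=\{v\in M[\mu]:\ e_\beta v=0\ \text{for all}\ \beta\in O\}.
$$
This space is the kernel of the Hermitian operator $\sum_{\beta\in O}f_\beta e_\beta$, which commutes with $P$ and, by \eqref{orbit}, with $\g_L$. Both $P$ and $\zeta$ therefore preserve $N$ and its orthogonal complement, and they commute on the complement.

To treat $N$ itself, note that the common kernel of the $e_\beta$, $\beta\in O$, in $M$ is a $\g_L$-module. A simple constituent of this module which has the weight $\mu$ has highest weight $\mu+\nu$, with $\nu$ a dominant element of the root lattice of $L$. Its highest vector is annihilated by the $e_\beta$. Thus $(\mu+\nu,\beta)\geqslant0$, that is, $(\nu,\beta)\geqslant-1$ for the three roots $\beta\in O$. The three numbers $(\nu,\beta)$ are integers of sum zero, and up to order they must be
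$$
(0,0,0),\qquad(1,0,-1)\qquad\text{or}\qquad(2,-1,-1).
$$
Each possibility determines $\nu$. On $M[\mu]$, the sum of the three Casimir operators of $L$ is the quadratic Casimir operator of $\Sl(3)$, which takes the distinct values $0$, $6$ and $12$ in these three cases. On $N$, the central element $\zeta$ is therefore a polynomial in this sum, and it commutes with $P$. This proves \eqref{one}.

We arrive at the answer to the question of Knutson and Procesi.
\result{B}{If $\mu$ is a nonzero interior weight of a simple module $V$, then $V[\mu]$ is irreducible under the Casimir algebra. If $\mu$ is also interior for a simple module $V'\not\cong V$, then $V[\mu]$ and $V'[\mu]$ are inequivalent.}
Take $\mu$ dominant, and let $M$ be $V$ or $V\oplus V'$. By \eqref{resA} and \eqref{rank2}, it is enough to show that a symmetry $P$ of $M[\mu]$ commutes with $\zeta=\zeta_L$ for each triangle $L\perp\mu$.

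The roots orthogonal to $\mu$ form the subsystem generated by the simple roots orthogonal to $\mu$. Let $\Psi$ be its irreducible component containing $L$, let $C$ be the set of nodes of $\Psi$, and let $J$ be the set of nodes outside $C$ that are adjacent to $C$. One has $(\mu,\alpha_j)>0$ for $j\in J$, and $J$ is not empty because $\mu\neq0$. Let $\Lambda$ be the subsystem generated by the nodes outside $J$; it has $\Psi$ as a component. Put
$$
R=\bigcup_{j\in J}W_\Lambda\,\alpha_j .
$$

Let $\alpha\in R$. This is a positive root involving some $\alpha_j$ with $j\in J$, so that $(\mu,\alpha)>0$ and $P^\alpha$ is a symmetry. Furthermore $\alpha\not\perp\Psi$, since $\alpha_j\not\perp\Psi$ and $W_\Lambda$ preserves $\Psi$. The span of the roots of $\Psi$ not orthogonal to $\alpha$ is nonzero and stable under $W_\Psi$, and hence equals the span of $\Psi$. There is thus a root $\beta\in\Psi$ with $\beta\not\perp L$ and $(\alpha,\beta)=1$, and it satisfies $(\mu+\alpha,\beta)=1$. It follows that $P^\alpha$ commutes with $U_L$, by \eqref{one} if $\mu+\alpha\perp L$ and by \eqref{rank2} otherwise. From \eqref{test} we obtain
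\begin{equation}
\label{kill}
e_\alpha[P,\zeta]=0\qquad\text{for all}\ \alpha\in R.
\end{equation}

By \eqref{orbit}, the common kernel of the $e_\alpha$, $\alpha\in R$, in $V$ is a $\g_\Lambda$-module. Any highest vector of this module is annihilated by all the $e_i$, and is therefore the highest vector of $V$. Consequently, for every weight $\nu$ of this kernel, $\lambda-\nu$ involves no $\alpha_j$ with $j\in J$. As $\mu$ is interior, the kernel meets $V[\mu]$ trivially. The same applies to $V'$. Equation \eqref{kill} thus gives $[P,\zeta]=0$, and \eqref{resB} is proved.

For an arbitrary dominant weight, it suffices to combine \eqref{resB} with \eqref{factor}. The space $V[\mu]$ is irreducible unless $\mu$ is orthogonal to some component of $I$. In all cases it is the tensor product of an irreducible module with the zero weight spaces of those components.

\section{Tridiagonal action and Zariski density}
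Let $\mu$ be a dominant interior weight of $V$, possibly zero, and let $F\subset V[\mu]$ be an irreducible submodule of the Casimir algebra. When $\mu\neq0$, one has $F=V[\mu]$. The object of this section is the following statement.
\result{C}{Suppose that some $\kappa_\alpha$ has at least three eigenvalues on $F$. Then the Lie algebra generated by the Casimir operators on $F$ contains $\Sl(F)$. For every $h\notin\mathbb{Q}$, the Zariski closure of the monodromy group of $\nabla$ on $F$ contains $SL(F)$.}
For $F=V[\mu]$, the hypothesis says that for some $\alpha>0$ the multiplicities $\dim V[\mu+k\alpha]$, $k\geqslant0$, take at least three nonzero values.

For a positive root $\alpha$, let $\Pi_k$ be the projector of $F$ on the eigenspace of $f_\alpha e_\alpha$ with the eigenvalue $\theta_k$ of \eqref{spectrum}. A Casimir operator $\kappa_\beta$ either commutes with $\kappa_\alpha$ or is an affine function of $T_{11}$ or $T_{22}$, with $\alpha=\epsilon_1-\epsilon_2$ and $T_{ab}=E_{a3}E_{3b}$. By \eqref{tensor}, the $T_{ab}$ carry the spins $0$ and $1$ of $\Sl(2)_\alpha$. The Clebsch-Gordan rule then shows that the Casimir operators are block tridiagonal:
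\begin{equation}
\label{tri}
\Pi_l\,\kappa_\beta\,\Pi_k=0\qquad\text{if}\ |k-l|>1 .
\end{equation}
This is the block form of the Leonard pair property \cite{GVZ,Terwilliger}. Since $F$ is irreducible, the $k$ with $\Pi_k\neq0$ are consecutive integers. The gaps $\theta_{k+1}-\theta_k=2k+2+(\mu,\alpha)$ are positive and strictly increasing.

Let $\mathfrak{m}$ be the Lie algebra generated on $F$ by the Casimir operators and the identity. It acts irreducibly, so $\mathfrak{m}=\s\oplus\CC$ with $\s$ semisimple. We show in turn that $\s$ is simple and that it equals $\Sl(F)$.

\subsection{Simplicity}
Assume that $\s$ is the sum of two nonzero ideals. Then $F=F'\otimes F''$, both factors having dimension at least two, and each Casimir operator has the form $A\otimes1+1\otimes B$, where $A$ and $B$ may be taken diagonalizable with real eigenvalues. One of $A$ and $B$ must be a scalar. Otherwise, let $a_0<a_1$ and $b_0<b_1$ be their lowest eigenvalues with, say, $a_1-a_0\leqslant b_1-b_0$. The first gap in the spectrum of the sum is $a_1-a_0$, and this difference occurs again between $a_0+b_1$ and $a_1+b_1$. This is impossible with strictly increasing gaps.

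The positive roots thus fall into three classes, according to whether the Casimir operator is a scalar, acts nontrivially on $F'$, or acts nontrivially on $F''$. The last two classes are nonempty. We show that this is absurd.

If $\mu=0$, each $n_\beta$ acts on a single factor, by \eqref{weyl}. Conjugation by $n_\beta$ then preserves the classes. As $W$ is transitive on the roots, there is only one class.

If $\mu\neq0$, consider positive roots $\beta_1$, $\beta_2$ and $\beta_3=\beta_1+\beta_2\leqslant\lambda-\mu$, spanning a triangle $L$. We claim that they belong to the same class. If not, two of their Casimir operators commute. The sum of the three commutes with each of them, so all three commute. By \eqref{sl3}, every simple $\g_L$-constituent $U$ of $V$ then has $\dim U[\mu]\leqslant1$. Write the highest weight of such a constituent as $\mu+p\beta_1+r\beta_2$. Its Dynkin labels are
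$$
a=(\mu,\beta_1)+2p-r,\qquad b=(\mu,\beta_2)+2r-p,
$$
and for $p,r\geqslant0$ the multiplicity formula of $\Sl(3)$ reads
\begin{equation}
\label{mult}
\dim U[\mu]=1+\min(a,b,p,r).
\end{equation}
By \eqref{weights}, $\mu+\beta_3$ is a weight, so some constituent $U$ has $p,r\geqslant1$. One of its labels must vanish, say $b=0$; then $p\geqslant2$ and $a\geqslant3$.

By \eqref{orbit}, the Casimir operator of a root outside $L$ is a sum of components of scalar and adjoint tensor operators of $\Sl(3)$. It can therefore change the highest weight of a constituent only by a root of $L$. Starting from $U$, the dominant weights that can be reached have $(a,b,p,r)$ equal to
$$
(a-1,2,p,r+1),\qquad(a+1,1,p+1,r+1)\qquad\text{or}\qquad(a-2,1,p-1,r).
$$
By \eqref{mult}, each of these would give a multiplicity of at least two, and so none occurs in $V$. The part of $V[\mu]$ lying in the isotypic component of $U$ is thus invariant under the Casimir algebra, and equals $V[\mu]$ by \eqref{resB}. The three Casimir operators of $L$ are then scalars, which contradicts our assumption and proves the claim.

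Since $\mu$ is interior, the claim applies to any two adjacent simple roots. Every positive root that is not simple is the sum of two positive roots. By induction on the height, all the positive roots $\beta\leqslant\lambda-\mu$ lie in a single class. The other positive roots have $e_\beta=0$ on $V[\mu]$, and their Casimir operators are scalars. One of the two non-scalar classes is therefore empty. This contradiction shows that $\s$ is simple.

\subsection{Identification of the Lie algebra}
Let now $\alpha$ be a positive root whose Casimir operator has at least three eigenvalues. By \eqref{tri}, $\kappa_\beta$ is the sum of its block diagonal part and of the blocks $\Pi_{k+1}\kappa_\beta\Pi_k$ and $\Pi_k\kappa_\beta\Pi_{k+1}$. These terms are eigenvectors of $\ad(f_\alpha e_\alpha)$ with the pairwise distinct eigenvalues $0$ and $\pm(\theta_{k+1}-\theta_k)$, and so each belongs to $\mathfrak{m}$. Hence $\ad\Pi_k$ preserves $\mathfrak{m}$ and induces a derivation of $\s$. This derivation is inner, and Schur's lemma gives $\Pi_k\in\mathfrak{m}$. This step is a variant of Gabber's torus trick \cite[Theorem 1.0]{Katz}.

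Write $F=F_1\oplus F_2\oplus F_3$, where $F_1$ and $F_2$ are the two lowest eigenspaces and $F_3$ is the sum of the others, and let $\pi_1,\pi_2,\pi_3\in\mathfrak{m}$ be the projectors. Choose a Cartan subalgebra of $\s$ containing their traceless parts. Each root vector of $\s$ is then block diagonal or lies in a single block $\Hom(F_j,F_i)$. Choose the positive roots of $\s$ so that the blocks with $i<j$ are positive.

On the positive roots, $\ad\pi_1$ and $-\ad\pi_3$ take only the values $0$ and $1$, and neither vanishes identically. The highest root involves all the simple roots. There is thus exactly one simple root $\xi$ on which $\ad\pi_1$ is nonzero, and exactly one simple root $\eta$ on which $\ad\pi_3$ is nonzero. By \eqref{tri} and irreducibility, $\s$ has a root vector in $\Hom(F_2,F_1)$, and the corresponding root involves $\xi$ but not $\eta$. So $\xi\neq\eta$, and
$$
e_\xi\in\Hom(F_2,F_1),\qquad e_\eta\in\Hom(F_3,F_2).
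$$

Remove $\xi$ from the Dynkin diagram of $\s$. Let $\mathfrak{a}$ be the simple subalgebra of the component containing $\eta$, and let $\mathfrak{b}$ be the sum of the simple subalgebras of the other components. The spaces $F_1$ and $F_{23}=F_2\oplus F_3$ are the top and bottom eigenspaces of the fundamental coweight of $\xi$, and are therefore simple $(\mathfrak{a}\oplus\mathfrak{b})$-modules. Since $e_\eta$ annihilates $F_1$ and $\mathfrak{a}$ is simple, $\mathfrak{a}$ acts trivially on $F_1$. In the same way, upon removing $\eta$ instead, the simple subalgebra of the component containing $\xi$ acts trivially on $F_3$. This subalgebra contains $\mathfrak{b}$, because the diagram is connected. The simple module $F_{23}$ thus has nonzero $\mathfrak{b}$-invariant vectors, and $\mathfrak{b}$ acts trivially on it.

It follows that $F_1$ is simple under $\mathfrak{b}$ and $F_{23}$ under $\mathfrak{a}$. Hence $\Hom(F_{23},F_1)$ and $\Hom(F_1,F_{23})$ are simple $(\mathfrak{a}\oplus\mathfrak{b})$-modules. Each contains a nonzero element of $\s$ and so is contained in $\s$. Together they generate $\Sl(F)$, which proves the first assertion of \eqref{resC}.

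For the second, let $h\notin\mathbb{Q}$. The Lie algebra of the Zariski closure of the monodromy group is a subspace of $\End F$ invariant under the monodromy. By \eqref{mono} and the first assertion, it is stable under $\ad\Sl(F)$. It thus contains $\Sl(F)$ or consists of scalars. In the latter case the monodromy group would be finite modulo scalars. But the monodromy around the hyperplane $\alpha=0$ has two eigenvalues of ratio $\exp(2\pi ihn)$, with $n$ a nonzero integer, and this number is not a root of unity. The proof of \eqref{resC} is complete.

\section{The Racah problem for symmetric powers}
For $\g=\Sl(n)$, the preceding results concern the recoupling of $n$ representations of $\Gl(d)$, with $d$ arbitrary. Let $\mu_1\geqslant\cdots\geqslant\mu_n\geqslant0$. On the polynomials in the variables $x_{ai}$, with $a\leqslant d$ and $i\leqslant n$, the operators $E_{ij}=\sum_ax_{ai}\partial_{aj}$ commute with $\Gl(d)$. Howe duality gives
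\begin{equation}
\label{howe}
\Sym^{\mu_1}\CC^d\otimes\cdots\otimes\Sym^{\mu_n}\CC^d=\bigoplus_\lambda V_\lambda^{\Gl(d)}\otimes V_\lambda^{\Gl(n)}[\mu],
\end{equation}
where $\lambda$ runs over the partitions of $\sum\mu_i$ with at most $\min(d,n)$ parts. If $\Omega_{ij}$ denotes the two-body Casimir operator of $\Gl(d)$ in the factors $i$ and $j$, one has
\begin{equation}
\kappa_{\epsilon_i-\epsilon_j}=2\,\Omega_{ij}+\mu_i+\mu_j .
\end{equation}
The $\kappa_\alpha$ are thus intermediary Casimir operators in the sense of \cite{GVZ}, and $\nabla$ is the Knizhnik-Zamolodchikov connection up to a scalar term \cite{TL02}. The case $d=2$, $n=3$ is the ordinary Racah problem.

Suppose that the $\mu_i$ are not all equal and that $\lambda_1+\cdots+\lambda_i>\mu_1+\cdots+\mu_i$ for all $i<n$. By \eqref{resB}, the $\Omega_{ij}$ act irreducibly on the multiplicity space of $\lambda$ in \eqref{howe}. By \eqref{mono}, so does the pure braid group when $h\notin\mathbb{Q}$. By \eqref{resC}, its image is Zariski dense modulo scalars if some $\Omega_{ij}$ has three eigenvalues on that space.

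More is true when no three of the $\mu_i$ coincide. No triangle is then orthogonal to $\mu$, and every symmetry is strong by \eqref{rank2}. It follows from \eqref{resA} that the $\Omega_{ij}$ generate the entire centralizer of $\Gl(d)$ in the tensor product \eqref{howe}.

\section*{Conclusion: the zero weight spaces}
We have examined the irreducibility problem for the Casimir algebra in types $A$, $D$ and $E$. The Racah relation made it possible to move symmetries from one weight space to the next, and this showed that all nonzero interior weight spaces are irreducible. By \eqref{factor}, every reducible weight space is accounted for by the zero weight space of a Levi subalgebra, so that the kind of counterexample found in \cite{MTL} is the only one. The tridiagonal action and the unequal spacing of the spectrum then gave the closure of the monodromy group.

At weight zero, the coefficient $m$ in \eqref{racah} vanishes for all triangles, and \eqref{resA} shows that the cubic Casimir operators supply all that is missing. Each irreducible constituent $F$ of $V[0]$ is of one of two kinds. If the $\kappa_\alpha$ have three or more eigenvalues on $F$, the monodromy is dense by \eqref{resC}. Otherwise their eigenvalues correspond to at most two consecutive spins, each $\kappa_\alpha$ is an affine function of $n_\alpha$, and $F$ is an irreducible representation of $W$. This is the setting studied by Marin \cite{Marin} for the symmetric group, and there density can fail. For $\mu=(1^n)$ and $\lambda=(n-k,1^k)$ in \eqref{howe}, the multiplicity space is the $k$-th exterior power of the reflection representation, and the $\Omega_{ij}$ act on it, up to scalars, through $\Gl(n-1)$. The hypothesis on the eigenvalues in \eqref{resC} therefore cannot be removed.

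Three questions are left open. We have not determined the decomposition of $V[0]$ into irreducible constituents, nor the monodromy at nonzero weights where every Casimir operator has at most two eigenvalues. The algebras of types $B$, $C$, $F$ and $G$ are not covered either, since the Casimir operator of a short root gives rise to tensor operators of higher spin, for which \eqref{racah} would have to be replaced.

\end{document}
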